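\documentclass[10pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Schur indices and power maps of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
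We construct two solvable groups with the same character table and the same power maps, such that all Schur indices of the first are $1,$ while the second has a rational-valued irreducible character of Schur index $2.$ The associated quaternion algebra can be prescribed, provided it is split at infinity and at the primes congruent to $3$ modulo $4.$ Furthermore, whenever an abelian number field $K$ contains a primitive $m$th root of unity, corresponding characters of two such groups can have field of values $K$ and Schur indices $1$ and $m.$
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group and let $\chi\in\Irr(G).$ The \emph{Schur index} $m(\chi)$ is the least positive integer $m$ such that $m\chi$ is afforded by a representation over the field of values $\Q(\chi).$ We call $G$ \emph{split} if $m(\chi)=1$ for every $\chi\in\Irr(G),$ that is, if $\Q G$ is a product of matrix rings over fields. The two non-abelian groups of order $8$ show that the character table does not determine Schur indices. In that example, however, the missing information is supplied by the \emph{power maps}, which record the class of $g^n$ in terms of the class of $g.$ This paper deals with the question whether the character table and the power maps together determine Schur indices in general.

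A good deal is determined. The Frobenius--Schur indicator gives the index over $\mathbb R,$ and by a theorem of Roquette \cite{Roquette} it gives $m(\chi)$ itself when $G$ has prime power order. Benard and Schacher \cite{BS} showed that $\Q(\chi)$ contains a primitive root of unity of order $m(\chi).$ Gluck \cite{Gluck} and Feit \cite{Feit} obtained further restrictions from the character table, and Feit used his to compute the local indices of the sporadic simple groups. On the other hand, Dade \cite{Dade}, answering a question of Brauer \cite{Brauer}, found non-isomorphic groups with the same table and power maps. His examples are $p$-groups, so their Schur indices agree.

There is one cheap way to move a Schur index. If $\psi\in\Irr(X),$ then $(x,y)\mapsto(x,y^{-1})$ induces a symmetry of the table of $X\times X$ which respects power maps. It exchanges $\psi\times\bar\psi,$ of index $1,$ with $\psi\times\psi,$ of index $m(\psi)/\gcd(2,m(\psi)).$ This device depends on irrational values. It says nothing about the basic case of the question: can one tell from the table and power maps whether a rational-valued character comes from a rational representation? We have not found an answer in the literature, and we show here that the answer is no (Theorem A). The same method shows that, for every field of values, each index allowed by the Benard--Schacher theorem can be concealed (Theorem C).

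Our examples are obtained by changing the multiplication in a central product $X_1X_2,$ so that the factors commute only up to a central element. The effect on the simple components of the group algebra is of the kind familiar from graded Brauer groups \cite{Wall}. The idea of hiding a change of cocycle inside large conjugacy classes is also not new; compare Mattarei's groups with equal tables and different derived lengths \cite{Mattarei}. The difficulty is that the elements which hide the change must not cancel its effect on the Schur index. We arrange this by letting them act on a module on which the elements affected by the change have no non-zero fixed vectors, as in Wielandt's generalization of Frobenius groups \cite{Wielandt}.

The results are stated in Section 2, where Corollaries D and E are also proved. Section 3 treats twisted central products, and in Section 4 we construct the factors. Theorems A, B and C are deduced in Section 5.

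All groups are finite, and our notation for characters follows \cite{Isaacs}. We write $\zeta_n$ for a primitive complex $n$th root of unity. If $E/F$ is cyclic of degree $m$ with Galois group $\gen\sigma,$ and $d\in F^\times,$ then $(E/F,\sigma,d)$ is the central simple $F$-algebra generated by $E$ and an element $u$ with $u^m=d$ and $u\epsilon=\sigma(\epsilon)u$ for $\epsilon\in E.$ The rational quaternion algebra with parameters $d_1,d_2$ is written $(d_1,d_2).$ We use the following facts from \cite[Sections 30--32]{Reiner}. The order of $(E/F,\sigma,d)$ in the Brauer group divides $m.$ If $F$ is a $q$-adic field and $E/F$ is unramified, it equals the order of the valuation of $d$ in $\Z/m\Z.$ Over a number field, the index of a central simple algebra equals its order in the Brauer group.

\section{Statement of results}
It is convenient to place the two groups being compared on the same set.

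\begin{defn}
Let $G$ and $H$ be groups with the same underlying set. We say that they are \emph{matched} if the following hold.
\begin{enumerate}
\item $G$ and $H$ have the same conjugacy classes, and $\Irr(G)=\Irr(H)$ as sets of functions.
\item For every element $g$ and every $n\geq1,$ the $n$th powers of $g$ in $G$ and in $H$ lie in the same class.
\end{enumerate}
In this case we write $m_G(\chi)$ and $m_H(\chi)$ for the two Schur indices of $\chi.$
\end{defn}

\begin{thmA}
There exist matched solvable groups $G$ and $H$ of order $2^{15}5^2,$ and a rational-valued irreducible character $\chi$ of degree $256,$ with the following properties.
\begin{enumerate}
\item $G$ is split, and $\chi$ has multiplicity one in a transitive permutation character of $G.$
\item $m_H(\chi)=2.$ The simple component of $\Q H$ belonging to $\chi$ is a matrix ring over $(2,5).$
\end{enumerate}
\end{thmA}

\begin{proof}
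See Section 5.
\end{proof}

Since $G$ is split and $H$ is not, no other identification of the two tables can make the Schur indices agree. The algebra $(2,5)$ is ramified at $2$ and $5.$ Our next result allows much more freedom.

\begin{thmB}
Let $S$ be a finite set of primes of even cardinality, none of them congruent to $3$ modulo $4.$ Then there exist matched solvable groups $G$ and $H$ such that $G$ is split, while some simple component of $\Q H$ is a matrix ring over the rational quaternion algebra ramified exactly at $S.$
\end{thmB}

\begin{proof}
See Section 5.
\end{proof}

For general fields of values we have the following. By \cite{BS}, the hypothesis $\zeta_m\in K$ is necessary.

\begin{thmC}
Let $K$ be a finite abelian extension of $\Q,$ let $m\geq2,$ and suppose $\zeta_m\in K.$ Then there exist matched solvable groups $G$ and $H,$ and an irreducible character $\chi,$ such that
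$$\Q(\chi)=K,\qquad m_G(\chi)=1,\qquad m_H(\chi)=m.$$
\end{thmC}

\begin{proof}
See Section 5.
\end{proof}

We record two consequences.

\begin{corD}
Let $q=2,$ or let $q$ be a prime congruent to $1$ modulo $4.$ Then the character table and power maps of a solvable group do not determine whether all its rational-valued irreducible characters are afforded over $\Q_q.$
\end{corD}

\begin{proof}
Apply Theorem B with any admissible set $S$ containing $q.$ The rational-valued irreducible characters of $G$ are afforded over $\Q.$ The component of $\Q H$ given by the theorem has centre $\Q$ and is not split by $\Q_q.$
\end{proof}

\begin{corE}
There exist matched solvable groups $G$ and $H,$ and a transitive permutation character of $G,$ which is not afforded by any rational representation of $H.$ It is not even a difference of two permutation characters of $H.$
\end{corE}

\begin{proof}
Take the permutation character in Theorem A(1). It contains $\chi$ once, whereas $\chi$ has even multiplicity in the character of every $\Q H$-module.
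\end{proof}

\begin{rems}
1. Matched groups have the same Frobenius--Schur indicators, so the infinite place cannot be allowed in Theorem B. By Roquette's theorem, the groups in Theorem A could not have prime power order.

2. Our construction does not reach the primes $q\equiv3\pmod4.$ We do not know whether Corollary D holds for these primes.
\end{rems}

\section{Twisted central products}
In this section we fix an integer $m\geq2,$ and write $\omega=\zeta_m$ and $F=\Q(\omega).$

\begin{defn}
A \emph{marked group} is a group $X$ together with an element $w\in Z(X)$ of order $m$ and a surjective homomorphism $a:X\rightarrow\Z/m\Z$ with $a(w)=0.$ Write $N=\ker a.$
\begin{enumerate}
\item $X$ is \emph{absorbing} if every $x\in X$ is $N$-conjugate to $xw^{a(x)}.$
\item $X$ is \emph{doubly absorbing} if it is absorbing, and $x^2$ is conjugate to $x^2w^{a(x)}$ for every $x\in X.$
\item Let $E$ be an extension of $F$ of degree $m.$ Then $X$ \emph{carries} $E$ if there is $\varphi\in\Irr(N),$ with $\varphi(w)=\omega\varphi(1)$ and $F(\varphi)=E,$ such that $\psi=\varphi^X$ is irreducible, has values in $F,$ and satisfies $[\psi\vert_C,1_C]=1$ for some subgroup $C\subseteq X.$
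\end{enumerate}
\end{defn}

In (3), $\psi$ occurs once in a permutation character, so it is afforded over $F$ by \cite[Corollary 10.2]{Isaacs}.

Let $X_1$ and $X_2$ be marked groups, with homomorphisms $a_1,a_2$ and kernels $N_1,N_2.$ Let $G=X_1X_2$ be the central product in which the two marked elements are identified, and call their common image $w.$ Extend $a_i$ to $G$ by making it zero on the other factor, and put $N=N_1N_2=\ker a_1\cap\ker a_2.$ Define a second multiplication on $G$ by
\begin{equation*}g*h=gh\,w^{a_1(g)a_2(h)}.\tag{\dag}\end{equation*}
The exponent is additive in each variable, and $w$ is a central element of $G$ lying in $N.$ Hence (\dag) defines a group $H,$ and $H/\gen w=G/\gen w.$ In particular, $H$ is solvable if $X_1$ and $X_2$ are. The two multiplications agree on each of $X_1,$ $X_2$ and $N.$

\begin{prop}\label{matchprop}
If $X_1$ is doubly absorbing and $X_2$ is absorbing, then $G$ and $H$ are matched.
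\end{prop}

\begin{proof}
Let $g\in G.$ Since $N_i$ centralizes the other factor, $g$ is $N$-conjugate to $gw^{a_i(g)}$ for $i=1,2.$ As $w$ is central, the $N$-class of $g$ is therefore invariant under multiplication by $w^{a_1(g)}$ and by $w^{a_2(g)}.$

By (\dag), the conjugate of $g$ by $h$ in the group $H$ is
$$h^{-1}gh\,w^{a_1(g)a_2(h)-a_1(h)a_2(g)}.$$
Thus conjugation by an element of $N$ is the same in the two groups. Moreover, by the first paragraph, the displayed element is always $N$-conjugate to $h^{-1}gh.$ It follows that $G$ and $H$ have the same classes.

Let $\mathcal K$ and $\mathcal L$ be the class sums of $g$ and $h.$ Then $\mathcal Kw^{a_1(g)}=\mathcal K,$ and so
$$\mathcal K*\mathcal L=\mathcal K\mathcal L\,w^{a_1(g)a_2(h)}=\mathcal K\mathcal L.$$
Hence $G$ and $H$ have the same class multiplication constants, and so the same central characters. Together with the class sizes, these determine the irreducible characters.

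The $n$th power of $g$ in $H$ is $g^nw^{\binom n2a_1(g)a_2(g)}.$ If $n$ is odd, the exponent of $w$ is a multiple of $na_1(g)=a_1(g^n),$ so this element is conjugate to $g^n.$ Next, write $g=x_1x_2$ with $x_i\in X_i.$ Since $X_1$ is doubly absorbing, the class of $g^2=x_1^2x_2^2$ is invariant under multiplication by $w^{a_1(g)}.$ This deals with $n=2.$ Every power map on classes is a composite of the ones we have considered, so the proof is complete.
\end{proof}

We now compute the effect of (\dag) on a simple component. For $m=2,$ this is a case of the usual formula for a graded tensor product \cite{Wall}.

\begin{prop}\label{algprop}
In the situation of Proposition \ref{matchprop}, suppose $X_i$ carries $E_i$ by means of the character $\psi_i,$ for $i=1,2.$ Define $\chi\in\Irr(G)$ by $\chi(x_1x_2)=\psi_1(x_1)\psi_2(x_2).$ Then the following hold.
\begin{enumerate}
\item $\Q(\chi)=F,$ and $\chi$ has multiplicity one in a transitive permutation character of $G.$ In particular, $m_G(\chi)=1.$
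\item The simple component of $FH$ belonging to $\chi$ is a matrix ring over a cyclic algebra $(E_2/F,\sigma_2,d),$ where $E_1=F(\sqrt[m]{d}).$
\end{enumerate}
\end{prop}

\begin{proof}
The values of $\chi$ lie in $F,$ and $\chi(w)=\omega\chi(1).$ Let $U_i$ be an $FX_i$-module affording $\psi_i,$ and choose $C_i\subseteq X_i$ with a one-dimensional fixed space on $U_i.$ Then $C_1C_2$ has a one-dimensional fixed space on $U_1\otimes_FU_2.$ This proves (1).

Write $\psi_i=\varphi_i^{X_i}$ as in the definition. Then $\psi_i\vert_{N_i}$ is the sum of the $m$ distinct $X_i$-conjugates of $\varphi_i.$ Since $\psi_i$ has values in $F,$ these are also the $m$ Galois conjugates of $\varphi_i$ over $F.$ Therefore $U_i$ is a simple $FN_i$-module whose endomorphism ring may be identified with $E_i,$ and the image of $FN_i$ in $\End_F(U_i)$ is $\End_{E_i}(U_i).$ The cyclic group $X_i/N_i$ acts on $E_i$ by conjugation, with fixed field $\End_{FX_i}(U_i)=F.$ Hence the elements $x$ with $a_i(x)=1$ induce a generator $\sigma_i$ of $\Gal(E_i/F).$ The images of the elements with $a_i(x)=j$ span the space of all $\sigma_i^j$-semilinear endomorphisms of $U_i.$

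Let $e_i$ be the central idempotent of $FX_i$ belonging to $\psi_i.$ It lies in $FN_i,$ because $\psi_i$ vanishes off $N_i.$ The idempotent belonging to $\chi$ is given by the same formula in $FG$ and $FH,$ so in both algebras it is $e=e_1e_2\in FN.$ From now on we work in the central simple $F$-algebra $\mathcal A=FHe.$ It is generated by its subalgebras $A_i=FX_ie\cong\End_F(U_i).$ Let $A_i^j$ be the span of the elements $xe$ with $x\in X_i$ and $a_i(x)=j.$ Since $we=\omega e,$ equation (\dag) gives
$$bc=\omega^{jk}cb\qquad\text{for }b\in A_1^j\text{ and }c\in A_2^k.$$

Choose an $E_2$-basis of $U_2,$ of size $r$ say, so that $A_2^0=M_r(E_2).$ Let $u\in A_2^1$ apply $\sigma_2$ to the coordinates. Then $u^m=1,$ and $A_2$ is generated by $A_2^0$ and $u.$ By Hilbert's Theorem 90, there is a non-zero $\tau\in E_1\subseteq A_1^0$ with $\sigma_1(\tau)=\omega^{-1}\tau.$ Then $d=\tau^m$ lies in $F,$ and $E_1=F(\tau).$ For $b\in A_1^j,$ we have
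$$bu\tau=\omega^jub\tau=\omega^ju\,\sigma_1^j(\tau)b=u\tau b.$$
Thus $A_1$ commutes with the subalgebra $D$ generated by $A_2^0$ and $u\tau.$ Since $\tau$ commutes with $A_2,$ the element $u\tau$ acts on $M_r(E_2)$ by applying $\sigma_2$ to the entries, and $(u\tau)^m=d.$ So $D$ is a non-zero homomorphic image of the simple algebra $M_r((E_2/F,\sigma_2,d)),$ and is isomorphic to it. Finally, $A_1$ and $D$ generate $\mathcal A,$ whence $\mathcal A\cong A_1\otimes_FD.$ As $A_1$ is a matrix ring over $F,$ (2) follows.
\end{proof}

When $m=2$ and $E_i=\Q(\sqrt{d_i}),$ the cyclic algebra in (2) is the quaternion algebra $(d_1,d_2).$

\section{Construction of absorbing groups}
We begin with a standard criterion for a Schur index to be $1.$

\begin{lem}\label{splitlem}
Let $X=A\rtimes R$ with $A$ abelian, and let $\nu\in\Irr(A).$ Let $T$ and $T^*$ be the stabilizers in $R$ of $\nu$ and of the cyclic group $\gen\nu,$ respectively. If $T$ is abelian and has a complement in $T^*,$ then $m(\chi)=1$ for all $\chi\in\Irr(X\vert\nu).$
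\end{lem}

\begin{proof}
The character $\nu$ extends to $AT,$ and $T$ is abelian. So $\chi=\theta^X$ for a linear character $\theta$ of $AT$ lying over $\nu.$ Put $\xi=\theta^{AT^*}.$ If $C$ is a complement to $T$ in $T^*,$ then $\xi\vert_C$ is the regular character. Hence $[\xi\vert_C,1_C]=1$ and $m(\xi)=1.$ Thus $\chi=\xi^X$ is afforded over $\Q(\xi).$

Suppose the Galois automorphism $\alpha$ fixes $\chi.$ Then $\nu^\alpha$ is $R$-conjugate to $\nu.$ Since $\nu^\alpha$ generates $\gen\nu,$ it is even $T^*$-conjugate to $\nu.$ So $\xi^\alpha$ lies over $\nu$ and induces $\chi,$ and the Clifford correspondence gives $\xi^\alpha=\xi.$ Therefore $\Q(\xi)\subseteq\Q(\chi),$ as required.
\end{proof}

Let $m,$ $\omega$ and $F$ be as in Section 3. We use two abelian groups $B,$ each with an automorphism $\beta$ and an integer $n$ such that $\beta^n=1.$ All the generators named below have order $m,$ and $\beta$ fixes $w.$
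\begin{align*}
\text{Type 1:}\quad&B=\gen w\times\gen y,&&\beta(y)=yw,&&n=m.\\
\text{Type 2:}\quad&B=\gen w\times\gen y\times\gen{y'},&&\beta(y)=y',\ \beta(y')=yw,&&n=2m.
\end{align*}
In both types there is $y_0\in B$ with $\beta(y_0)=y_0w,$ namely $y$ or $yy'$ respectively. In type 2 we also have $\beta^2(y)=yw.$

Let $q$ be a prime with $q\equiv1\pmod{n^2},$ and let $\rho$ generate $\mathbb F_q^\times.$ Form $R=B\rtimes\gen s,$ where $s$ has order $q-1$ and $sbs^{-1}=\beta(b).$ The group $R$ permutes $\bar B=B/\gen w,$ with $B$ acting by translations and $s$ acting as $\beta.$ The permutation group induced is $C_m$ in type 1 and $C_m\wr C_2$ in type 2, so its exponent divides $n.$ Let $V$ be the $\mathbb F_q$-space with basis $\bar B,$ and let $bs^j$ act on $V$ as $\rho^j$ times its permutation matrix. Put
$$X(q)=V\rtimes R,$$
and mark this group by $w$ and by $a(vbs^j)=j\bmod m.$

\begin{lem}\label{fpflem}
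If $bs^j$ fixes a non-zero element of $V,$ or a non-trivial character of $V,$ then $n$ divides $j.$
\end{lem}

\begin{proof}
In either case $bs^j$ has the eigenvalue $1$ on $V.$ Its $n$th power acts as the scalar $\rho^{jn},$ so $q-1$ divides $jn.$ Now use the fact that $n^2$ divides $q-1.$
\end{proof}

\begin{prop}\label{Xqprop}
The group $X=X(q)$ has the following properties.
\begin{enumerate}
\item It is absorbing, and in type 2 it is doubly absorbing.
\item It carries the extension of $F$ of degree $m$ contained in $F(\zeta_q).$
\item If $m=2,$ it is split.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x=vbs^j.$ We may assume that $m$ does not divide $j,$ since otherwise $w^j=1.$ We have $y_0^{-1}s^jy_0=s^jw^j,$ so $y_0^{-1}xy_0\in Vxw^j.$ By Lemma \ref{fpflem}, $xw^j$ has no non-zero fixed vector on $V,$ so the coset $Vxw^j$ is a single $V$-class. Thus $x$ is conjugate to $xw^j$ under $VB\subseteq\ker a.$

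In type 2, we have $y^{-1}s^{2j}y=s^{2j}w^j,$ so $y^{-1}x^2y\in Vx^2w^j.$ Since $n=2m$ does not divide $2j,$ this coset is again a single $V$-class. Hence $x^2$ is conjugate to $x^2w^j.$

(2) Let $\nu(v)=\zeta_q^{v_0},$ where $v_0$ is the coordinate of $v$ at the identity element of $\bar B.$ The stabilizer of $\gen\nu$ in $R$ is $\gen w\times\gen s,$ and $\gen s$ permutes the non-trivial powers of $\nu$ regularly. Extend $\nu$ to a character $\mu$ of the normal subgroup $V\times\gen w$ by $\mu(w)=\omega.$ The inertia group of $\mu$ is $V\times\gen w.$ Therefore, with $N=\ker a,$ both $\varphi=\mu^N$ and $\psi=\mu^X$ are irreducible.

The group $\Gal(F(\zeta_q)/F)$ is cyclic of order $q-1,$ and one of its generators takes $\mu$ to $\mu^s.$ This generator fixes $\psi,$ and permutes the $m$ distinct $X$-conjugates of $\varphi$ transitively. So $\psi$ has values in $F,$ and $F(\varphi)$ is the stated field.

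Finally, $\psi\vert_V$ is the sum of the $R$-conjugates of $\nu,$ each taken once. Those which are trivial on $\ker\nu$ are the non-trivial powers of $\nu.$ As $\gen s$ permutes these regularly, $[\psi\vert_C,1_C]=1$ for $C=(\ker\nu)\gen s.$

(3) Let $m=2,$ and let $\chi\in\Irr(X)$ lie over $\nu\in\Irr(V),$ where now $\nu$ is arbitrary. If $\nu=1_V,$ we apply Lemma \ref{splitlem} to $R=B\rtimes\gen s.$ Since $B$ has exponent $2,$ the two stabilizers in that lemma coincide, and they are cyclic. So $m(\chi)=1.$

Suppose $\nu\neq1_V,$ and let $T$ and $T^*$ be the stabilizers of $\nu$ and $\gen\nu$ in $R.$ By Lemma \ref{fpflem}, $T$ lies in the abelian group $B\times\gen{s^n}.$ Also $T^*/T$ embeds in $\mathbb F_q^\times.$ By Lemma \ref{splitlem}, it suffices to find a complement to $T$ in $T^*.$ In type 1, $s$ acts as the scalar $\rho,$ and $\gen s$ is a complement.

In type 2, $s^2$ acts as the scalar $\rho^2,$ so $\gen{s^2}\subseteq T^*$ and $\gen{s^2}\cap T=1.$ If $T^*=T\gen{s^2},$ we are done. Now any element of $B\cap T^*$ takes $\nu$ to $\nu^{\pm1},$ and $-1$ is a power of $\rho^2.$ Hence $T^*\cap B\gen{s^2}=T\gen{s^2},$ and we may assume that $T^*$ contains an element $g=bs$ with $b\in B.$ Checking on generators, we find $b\,\beta(b)\beta^2(b)\beta^3(b)=1.$ Therefore $g^4=s^4,$ and $g$ has order $q-1.$ If $g^i\in T,$ then $4$ divides $i$ by Lemma \ref{fpflem}, so $g^i\in\gen{s^2}\cap T=1.$ Thus $\gen g$ is the desired complement.
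\end{proof}

To reach the prime $2,$ we need one more group.

\begin{prop}\label{twoprop}
For $m=2,$ there is a split, doubly absorbing group $Y$ of order $2^{12}$ which carries $\Q(\sqrt2)$ by means of a character $\psi$ of degree $32.$
\end{prop}

\begin{proof}
Let $B$ and $\beta$ be of type 2 with $m=2,$ so that $\abs B=8$ and $\beta$ has order $4.$ Let $W=\Z/16\Z$ and $A=W\times B.$ Define automorphisms of $A$ by
$$s(c,b)=(5c,\beta(b)),\qquad t(c,b)=(-c,b),\qquad f(c,b)=(c+f(\bar b),b),$$
where $f$ runs over the group $L=\Hom(\bar B,W)$ of order $4.$ Then $U=\gen s\times\gen t$ has order $8,$ normalizes $L,$ and maps isomorphically onto $\Aut(W).$ Put $C=L\rtimes U$ and $Y=A\rtimes C,$ so that $\abs C=32$ and $\abs Y=2^{12}.$ The subgroup $M=AL\gen t$ is normal in $Y,$ and $Y/M$ is cyclic of order $4.$ We mark $Y$ by $w$ and by the homomorphism $a$ with kernel $N=M\gen{s^2}.$

Let $\nu\in\Irr(A),$ and let $T$ be its stabilizer in $C.$ If $\nu\vert_W$ is faithful, then $T$ acts trivially on $W,$ so $T\subseteq L.$ A non-zero $f\in L$ changes $\nu\vert_B,$ so in fact $T=1.$ Suppose instead that $\nu\vert_W$ is not faithful, and that $\nu(w)=-1.$ Then $L$ fixes $\nu,$ and $t$ does not change $\nu\vert_B.$ Since $\beta^2(y)=yw,$ no non-trivial power of $\beta$ fixes $\nu\vert_B.$ Hence $T\subseteq L\gen t.$

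It follows that every irreducible character of $Y$ which is non-trivial on $w$ is induced from a subgroup of $M,$ and so vanishes off $M.$ Thus if $x\notin M,$ all irreducible characters agree on $x$ and $xw,$ and these elements are conjugate. If $a(x)=1,$ this applies to both $x$ and $x^2.$ In that case $Y=\gen xN,$ so $x$ and $xw$ are $N$-conjugate. We conclude that $Y$ is doubly absorbing.

There are $8\cdot4=32$ characters $\nu$ of $A$ which are faithful on $W$ and non-trivial on $w.$ By the above, they form one regular $C$-orbit. Thus $\psi=\nu^Y$ is irreducible and rational-valued, and $\psi\vert_C$ is the regular character. The orbit splits into two $N$-orbits. If the generator $1$ of $W$ is sent by $\nu$ to $\zeta_{16}^k,$ these are given by $k\equiv\pm1$ and $k\equiv\pm3\pmod8.$ Hence the automorphism $\zeta_{16}\mapsto\zeta_{16}^i$ fixes $\varphi=\nu^N$ exactly when $i\equiv\pm1\pmod8.$ So $\Q(\varphi)=\Q(\sqrt2),$ and $Y$ carries this field.

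It remains to show that $m(\chi)=1$ for all $\chi\in\Irr(Y).$ If $\chi$ is faithful on $W,$ this follows from Lemma \ref{splitlem} with $T=1.$ Otherwise, $\chi$ is a character of
$$Y/8W=A_0\rtimes U,\qquad A_0=(W/8W)\times B\times L.$$
Here $A_0$ is abelian and is inverted by $t.$ By Roquette's theorem \cite{Roquette}, an irreducible character of a $2$-group has Schur index $1$ unless its Frobenius--Schur indicator is $-1.$ So we may assume that $\chi$ is real-valued, and must show that it is afforded over $\mathbb R.$

Let $\nu\in\Irr(A_0)$ lie under $\chi,$ with stabilizer $T$ in $U.$ Then $\chi$ is induced from a linear character $\nu\theta$ of $A_0T,$ for a unique $\theta\in\Irr(T).$ Conjugating by $t,$ we see that $\bar\chi$ is induced from $\nu\bar\theta.$ Hence $\theta$ is real. If $\nu$ is real too, we are done. If not, then $t\notin T,$ and $\nu\theta$ induces to a character of degree $2$ of $A_0T\gen t.$ The involution $t$ takes $\nu\theta$ to its inverse, so the corresponding representation has dihedral image and can be written over $\mathbb R.$ Inducing it gives a real representation affording $\chi.$
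\end{proof}

\section{Proof of Theorems A, B and C}
Direct products of matched pairs are clearly matched. Quotients of split groups are split. So are their direct products, because $\Q(\chi_1\times\chi_2)$ contains both $\Q(\chi_1)$ and $\Q(\chi_2).$ In particular, a central product of split groups is split.

\begin{proof}[Proof of Theorem A]
Take $m=2.$ Let $X_1$ be the group $Y$ of Proposition \ref{twoprop}, and let $X_2$ be the group $X(5)$ of type 1. The latter has order $5^2\cdot4\cdot4=400.$ By Proposition \ref{Xqprop}, it is split and absorbing, and carries $\Q(\sqrt5)$ by means of a character of degree $8.$

Form $G$ and $H$ as in Section 3. They are solvable of order $2^{12}\cdot400/2=2^{15}5^2,$ and $G$ is split. They are matched by Proposition \ref{matchprop}. The character $\chi$ of Proposition \ref{algprop} has degree $32\cdot8=256,$ and that proposition gives the remaining assertions.
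\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $S$ is not empty. Suppose first that $2\notin S.$ By Dirichlet's theorem, there is a prime $\ell\equiv1\pmod{16}$ which is a quadratic non-residue modulo every $q\in S.$ For each such $q,$ take $m=2,$ let $X_1=X(\ell)$ be of type 2, and let $X_2=X(q)$ be of type 1. These groups carry $\Q(\sqrt\ell)$ and $\Q(\sqrt q).$ Propositions \ref{matchprop}, \ref{algprop} and \ref{Xqprop} give matched solvable groups $G_q$ and $H_q,$ such that $G_q$ is split and a simple component of $\Q H_q$ is a matrix ring over $(\ell,q).$

The algebra $(\ell,q)$ is split over $\mathbb R$ and over $\Q_2,$ since $\ell$ is a square in these fields. It is split at the odd primes other than $\ell$ and $q,$ and it is ramified at $q$ by the choice of $\ell.$ By reciprocity, it is ramified exactly at $q$ and $\ell.$ Since $\abs S$ is even, the tensor product of these algebras over $q\in S$ has local invariant $1/2$ at the primes of $S,$ and $0$ at all other places. Thus $G=\prod_qG_q$ and $H=\prod_qH_q$ have the required properties.

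If $2\in S,$ apply the case already proved to the symmetric difference of $S$ and $\{2,5\},$ and take the direct product with the pair of Theorem A. Since $(2,5)$ is ramified exactly at $2$ and $5,$ the result follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $k$ with $K\subseteq\Q(\zeta_k).$ By Dirichlet's theorem, there are primes $q_1$ and $q_2,$ both congruent to $1$ modulo $4m^2k,$ such that $q_1$ is a primitive root modulo $q_2.$ Let $X_i=X(q_i)$ be of type 2, and let $E_i\subseteq F(\zeta_{q_i})$ be the field which it carries. Section 3 gives matched solvable groups $G_0$ and $H_0,$ and a character $\chi_0$ with field of values $F=\Q(\zeta_m).$ We have $m_{G_0}(\chi_0)=1,$ while the component of $FH_0$ belonging to $\chi_0$ is a matrix ring over $D=(E_2/F,\sigma_2,d),$ with $E_1=F(\sqrt[m]d).$

We claim that $D\otimes_FK$ has index $m.$ Its order in the Brauer group divides $m.$ Since $q_1\equiv1\pmod k,$ we can embed $K$ in $\Q_{q_1}.$ Then $E_2\otimes_F\Q_{q_1}$ is the unramified extension of $\Q_{q_1}$ of degree $m,$ because $q_1$ is a primitive root modulo $q_2.$ On the other hand, $E_1\otimes_F\Q_{q_1}$ is a subfield of $\Q_{q_1}(\zeta_{q_1}),$ and is totally ramified of degree $m.$ As $q_1$ does not divide $m,$ adjoining an $m$th root of $d$ gives ramification index $m/\gcd(m,v(d)),$ where $v$ is the $q_1$-adic valuation. Therefore $v(d)$ is prime to $m,$ and $D\otimes_F\Q_{q_1}$ has order $m.$ The claim follows.

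Finally, let $\Gamma=\Gal(\Q(\zeta_k)/K)$ and $J=\gen{\zeta_k}\rtimes\Gamma.$ A faithful linear character of $\gen{\zeta_k}$ induces an irreducible character $\eta$ of $J$ with $\Q(\eta)=K.$ Since $\eta\vert_\Gamma$ is regular, $m(\eta)=1.$ Put
$$G=G_0\times J,\qquad H=H_0\times J,\qquad\chi=\chi_0\times\eta.$$
Then $G$ and $H$ are matched and solvable, $\Q(\chi)=K$ and $m_G(\chi)=1.$ The component of $KH$ belonging to $\chi$ is a matrix ring over $D\otimes_FK,$ so $m_H(\chi)=m.$
\end{proof}

\end{document}
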